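# Permanent change of sector in fast kink scattering: the deformed $\tilde\varphi^{(6)}$ model and general potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the deformed $\tilde\varphi^{(6)}$ model show that a fast pair of light kinks can turn into a pair of heavy ones. We prove that this happens and that it is permanent. For a general potential with massive degenerate vacua, the field after a fast collision is shown to converge to the solution of the boost-invariant trapping equation. If the energy per unit rapidity of that solution is below the kink mass, the vacuum it selects fills an expanding region for all later times. Equal spacing of the vacua and closeness to an integrable model are not required. In the deformed model, the ultrarelativistic threshold for the change of sector is exactly $a=1+\sqrt3$. For $a\ge10/3$, every sufficiently fast collision changes the sector forever. For $a\ge4$, the new domain expands with a Lorentz factor proportional to the incoming one.

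## I. Introduction

Kink collisions in non-integrable field theories are known mainly through simulations. These reveal capture, escape and resonance windows in the $\varphi^4$ and $\varphi^6$ models [1,2]. With more than two vacua, the outgoing kinks may also belong to a different sector from the incoming ones, as in the $\varphi^6$, double sine-Gordon and $\varphi^8$ models [2–5].

Moradi Marjaneh, Ghaani and Javidan [6] introduced a deformed $\tilde\varphi^{(6)}$ model with vacua $-1$, $1/a$ and $1$. At velocity $0.98$ they observed the conversion of light kinks into heavy kinks for $a=4.1$, but not for $a=2$. They attributed the difference to the gap between the kink masses. Their computations leave open which values of $a$ allow the conversion at high velocity, and whether the new domain survives.

Related questions arise for cosmological bubble walls. Easther, Giblin, Hui, Lim and Yang [7,8] argued that fast walls pass freely through each other, and that the displaced field then rolls to the bottom of the well in which it lands. Jinno, Konstandin and Takimoto [9] proposed an ordinary differential equation for this stage, the *trapping equation*, and tested it numerically. It is still in use [10]. These arguments are formal, and they can fail at a fixed high velocity: Ahlqvist, Eckerle and Greene [11] found collisions in which the field enters a new well and later retreats. Among rigorous results, Moutinho [12] described slow kink-kink collisions in the $\varphi^6$ model, which are almost elastic. We know of no earlier proof that a fast change of sector between unequally spaced vacua persists.

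In this paper we justify the trapping equation and give a criterion under which its prediction holds for all time. When the vacua are unequally spaced, the collision leaves radiation whose size does not tend to zero with increasing velocity. We therefore control a weighted energy between the walls, and avoid describing the walls themselves.

Section II states the general theorem. Section III applies it to the deformed model. Sections IV and V prove it, treating the collision and the late times respectively. Section VI concludes.

## II. General statement, the trapping equation

We consider
$$\Box\varphi+V'(\varphi)=0,\qquad \Box=\partial_t^2-\partial_x^2,\qquad \mathcal H=\tfrac12\varphi_t^2+\tfrac12\varphi_x^2+V(\varphi). \tag{1}$$
The potential is smooth and nonnegative, and $V\to\infty$ as $|\varphi|\to\infty$. It has finitely many zeros, the vacua, and $V''>0$ at each of them. With $W'=\sqrt{2V}$, the Bogomolny inequality is
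$$|\partial_xW(\varphi)|\le\mathcal H. \tag{2}$$
The mass of a kink is the difference of $W$ between its two vacua.

Fix adjacent vacua, and let $K$ be a static solution with $K(-\infty)=\varphi_{\rm in}$ and $K(+\infty)=\varphi_{\rm out}$. For $v=\tanh Y$ and $\gamma=\cosh Y$, set
$$S=K(\xi_1)+K(\xi_2)-\varphi_{\rm in},\qquad \xi_{1,2}=\gamma(vt\mp x).$$
Let $\varphi$ solve (1) with the Cauchy data of $S$ at $t=-X_0/v$. This is the usual initial condition, with separation $2X_0$ and collision at the origin. The solution is global, smooth, even in $x$ and of finite energy. All estimates below are uniform in $X_0>0$.

In the cone $\mathcal C=\{|x|\le t\}$ write $t=\tau\cosh y$ and $x=\tau\sinh y$. The trapping equation of [9] is
$$\ddot\Phi+\frac{\dot\Phi}{\tau}+V'(\Phi)=0,\qquad \Phi(0)=2\varphi_{\rm out}-\varphi_{\rm in},\qquad\dot\Phi(0)=0. \tag{3}$$
Its energy $\mathcal E=\frac12\dot\Phi^2+V(\Phi)$ satisfies $\dot{\mathcal E}=-\dot\Phi^2/\tau$. Define the asymptotic energy per unit rapidity
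$$\mu=\limsup_{\tau\to\infty}\tau\,\mathcal E(\tau).$$
If $\mu<\infty$, then $\Phi$ tends to a vacuum $\varphi_*$. Let $M_*$ be the smallest mass of a kink ending at $\varphi_*$.

We say that $\varphi_*$ *occupies the cone* $|x|\le ct$ if there are a constant $C$ and a compact interval $\mathcal I$, whose only vacuum is $\varphi_*$, such that for all sufficiently large $t$
$$\varphi(t,x)\in\mathcal I\quad\text{for } |x|\le ct,\qquad \int_{-ct}^{ct}(\varphi-\varphi_*)^2\,dx\le C. \tag{4}$$
Such a cone contains no kink, and the mean square deviation from $\varphi_*$ in it is $O(1/t)$.

**Theorem 1.**

(a) For $0<T_1<T_2$ and $\epsilon>0$, there is $Y_0$ such that $|\varphi-\Phi(\tau)|\le\epsilon$ whenever $T_1\le\tau\le T_2$ and $|y|\le Y-Y_0$.

(b) For every finite $\mu'>\mu$, there are $T_0$ and $Y_0$ such that, in every frame boosted by a rapidity $|y|\le Y-Y_0$,
$$\int_{-t}^{t}\Big(1-\frac{|x|}{t}\Big)\mathcal H\,dx\le2\mu'\qquad\text{for all }t\ge T_0. \tag{5}$$

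(c) If $\mu<M_*$ and $0<c<1-\mu/M_*$, then $\varphi_*$ occupies the cone $|x|\le ct$ for all $v$ sufficiently close to $1$.

(d) If $2\mu<M_*$, there is $Y_0$ such that $\varphi_*$ occupies the cone with $c=\tanh(Y-Y_0)$ for all $Y>Y_0$.

In (c) and (d), $\mathcal I$ and $C$ do not depend on $v$. The total energy grows like $\gamma$, whereas the bound (5) is uniform in both $\gamma$ and $t$.

## III. Deformed $\tilde\varphi^{(6)}$ model

Put $b=1/a\in(0,1)$. The potential of [6] is
$$V=\tfrac12F^2,\qquad F=\frac{(1-\varphi^2)(b-\varphi)}{\Delta},\qquad \Delta=\varphi^2-2b\varphi+1.$$
It satisfies the assumptions of Section II. The light "up" sector is $(b,1)$ and the heavy "down" sector is $(-1,b)$. A $K\bar K$ collision in the up sector has $\varphi_{\rm out}=b$ and $\varphi_{\rm in}=1$, so $\Phi(0)=2b-1$. The sector changes when the vacuum $-1$ forms between the walls.

**Theorem 2.** Consider $K\bar K$ collisions in the up sector.

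(a) For each fixed $x$, $\ \lim_{t\to\infty}\lim_{v\to1}\varphi(t,x)=-1$ if and only if $a>1+\sqrt3$. For $a\le1+\sqrt3$, the inner limit is at least $2/a-1$ throughout $|x|<t$.

(b) For $a\ge10/3$, there are $v_0<1$ and $c>0$ such that $-1$ occupies the cone $|x|\le ct$ for every $v>v_0$.

(c) For $a\ge4$, one can take $c=\tanh(Y-Y_0)$, with $Y_0$ depending only on $a$. The Lorentz factor of this cone is at least $e^{-Y_0}\gamma$.

Since $\varphi\to b$ at spatial infinity, (b) means that a down-sector wall is present on each side and never returns.

### A. The threshold

Let $q=\varphi+1$ and $\beta=1+b$. In this section $q(\tau)=\Phi(\tau)+1$, so $q(0)=2b$. Partial fractions give
$$\frac1F=\frac1q+\frac1{\beta-q}-\frac1{2-q}. \tag{6}$$
With $P_1=q/(\beta-q)$, $P_2=q/(2-q)$ and $D=P_1-P_2$, we obtain
$$F=\frac q{1+D},\qquad F'=\frac{1-P_1^2+P_2^2}{(1+D)^2},\qquad g:=\frac{V'}q=\frac{1-P_1^2+P_2^2}{(1+D)^3}. \tag{7}$$
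At $q=2b$,
$$F=2b(1-b),\qquad F'=1-2b-2b^2,\qquad D'=\frac{1+2b}{2(1-b)^2}. \tag{8}$$

The function (6) is strictly convex on $(0,\beta)$ and infinite at both ends. Thus $V$ has exactly one critical point there, the top of the barrier. By (8), the starting point lies to the left of the top exactly when $1-2b-2b^2>0$, that is, when $a>1+\sqrt3$.

If $a=1+\sqrt3$, then $q$ is constant. If $a<1+\sqrt3$, then $q$ initially increases, and the loss of energy prevents it from returning to $2b$.

If $a>1+\sqrt3$, then $q$ stays in the component of $\{V\le V(q(0))\}$ containing $0$. There $V\le CqV'$. We have $\int^\infty\dot q^2\,d\tau/\tau<\infty$. Integrating
$$\frac{d}{d\tau}\frac{q\dot q}{\tau}=\frac{\dot q^2-qV'}\tau-\frac{2q\dot q}{\tau^2}$$
then gives $\int^\infty\mathcal E\,d\tau/\tau<\infty$. Since $\mathcal E$ is monotone, $\mathcal E\to0$ and $q\to0$. Together with Theorem 1(a), this proves Theorem 2(a).

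### B. The energy per unit rapidity

Let $b\le b_0$, where $b_0=1/4$ or $3/10$. Since $q\to0$, we have $g\to1$, and $q$ has infinitely many simple zeros $\tau_1<\tau_2<\cdots$. Write $r_n=|\dot q(\tau_n)|$. The constants used below are collected in Table I. Each is obtained by evaluating a displayed formula and rounding in the safe direction.

**Table I.** Bounds valid for $0<b\le b_0$.

| $b_0$ | $\bar g$ | $R$ | $J_1/b\le$ | $r_1\le$ | $r_2\le$ | $\bar q$ | $\Lambda(\bar q)\le$ | $\mu/b\le$ | $M_*/b\ge$ |
|---|---|---|---|---|---|---|---|---|---|
| 1/4 | 9/32 | 11/3 | 0.504 | 0.258 | 0.198 | 0.223 | 1.03 | 0.63 | 1.28 |
| 3/10 | 77/500 | 22/5 | 0.784 | 0.320 | 0.254 | 0.299 | 1.37 | 1.14 | 1.17 |

*The first zero.* From (7),
$$\frac{1-g}{q}=\frac{1-b}{\Delta}+\frac{2(1-b^2)(\beta-q)(2-q)^2}{\Delta^3},\qquad\Delta=(\beta-q)^2+1-b^2.$$
The first term increases on $[0,2b]$. So does the second. Indeed, with $z=(\beta-q)/(1-b)\ge1$, its logarithmic derivative multiplied by $\beta-q$ is
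$$\frac{6z^2}{z^2+\frac{1+b}{1-b}}-\frac{3z+1}{z+1}\ \ge\ \frac{(z-1)(3z^2+8z+2)}{(z^2+2)(z+1)}\ \ge\ 0.$$
By (8), $g(2b)=1-3b+2b^3\ge\bar g:=1-3b_0+2b_0^3$. Hence $g\ge1-(1-\bar g)\sigma$ for $\sigma=q/(2b)\in[0,1]$.

Before $\tau_1$ the function $\sigma$ decreases. As long as $\sigma\ge\bar g/(1-\bar g)$, it satisfies $-\frac{d}{d\tau}(\tau\dot\sigma)=\tau\sigma g\ge\tau\bar g$. Therefore $\sigma\le\max\{1-\bar g\tau^2/4,\ \bar g/(1-\bar g)\}$, and
$$g\ge\min\{\bar g+\tfrac14\bar g(1-\bar g)\tau^2,\ 1-\bar g\}.$$

Suppose that $q>0$ on $[0,R]$, and put $\psi=1-\tau^2/R^2$. Then
$$\int_0^R\tau(\dot\psi^2-g\psi^2)\,d\tau=\int_0^R\tau q^2\Big[\frac{d}{d\tau}\frac\psi q\Big]^2d\tau\ge0.$$
Inserting the lower bound for $g$ gives
$$\frac{\bar gR^2}{6}+\frac{\bar g(1-\bar g)R^4}{96}\left[1-\left(1-\frac{4(1-2\bar g)}{\bar g(1-\bar g)R^2}\right)_+^4\right]\le1.$$
For both rows of Table I the left side exceeds $1.004$. Thus $\tau_1\le R$.

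The Cauchy–Schwarz inequality gives $(2b)^2\le\frac12\tau_1^2\int_0^{\tau_1}\dot q^2\,d\tau/\tau$. The energy balance then yields $r_1^2\le4b^2[(1-b)^2-4/\tau_1^2]$. In particular $\tau_1\ge2$. With $J_1=\frac12\tau_1r_1^2$,
$$r_1^2\le4b^2\Big[(1-b)^2-\frac4{R^2}\Big],\qquad \frac{J_1}{b}\le2b\Big[(1-b)^2R-\frac4R\Big].$$
The first bound increases on $(0,b_0]$. The second is largest at $b=\big(2-\sqrt{1+12/R^2}\big)/3$. This gives the entries for $r_1$ and $J_1/b$.

*Spacing of the zeros.* For $0\le q\le 2b$, (7) gives $g\le1$. When $q<0$, we have $|q|\le|F|\le r_1\le0.32$, and so
$$|D|\le\frac{|q|}{(1+|q|)(2+|q|)}<0.105,\qquad g\le(1+D)^{-3}<1.395.$$
The function $f=\sqrt\tau\,q$ solves $\ddot f+(g+\frac1{4\tau^2})f=0$. For $\tau\ge2$ the coefficient is below $(\pi/2.6)^2$. Sturm comparison gives $\tau_{n+1}-\tau_n\ge d:=2.6$.

*The later oscillations.* Define
$$J=\tau\mathcal E+\tfrac12q\dot q+\frac{q^2}{4\tau},\qquad J_n=J(\tau_n)=\tfrac12\tau_nr_n^2.$$
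Equations (3) and (7) give
$$\dot J=V-\tfrac12qV'-\frac{q^2}{4\tau^2}\le\tfrac12D'F^3,\qquad D'=\frac{(1-b)(2\beta-q^2)}{(\beta-q)^2(2-q)^2}>0.$$
So $J$ decreases while $q<0$. In particular $J_2\le J_1$, and $r_2^2\le r_1^2R/(R+d)$.

At fixed $q\in(0,2b]$, both $F$ and $F'$ increase with $b$. The quantity $D'=\beta/(\beta-q)^2-2/(2-q)^2$ decreases with $b$. Replacing $b$ by $q/2$ and using (8), we find
$$F\ge q\Big(1-\frac q2\Big),\qquad \frac{D'}{F'}\le\Lambda(q):=\frac{1+q}{2(1-q/2)^2(1-q-q^2/2)}.$$
After $\tau_2$ we have $|F|\le r_2$, so $q\le\bar q$. Write $\Lambda=\Lambda(\bar q)$.

On a positive arch $[\tau_n,\tau_{n+1}]$, with $n$ even, it follows that $\dot J\le\frac12\Lambda r_n^2V'$. Moreover, by (3),
$$\int_{\tau_n}^{\tau_{n+1}}V'\,d\tau=r_n+r_{n+1}-\int_{\tau_n}^{\tau_{n+1}}\frac{q}{\tau^2}\,d\tau\le2r_n.$$
Hence $J\le J_n+\Lambda r_n^3$ on $[\tau_n,\tau_{n+2}]$. Since $s\mapsto(2s)^{-1/2}$ is decreasing and convex,
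$$(2J_{n+2})^{-1/2}\ge(2J_n)^{-1/2}-\Lambda\tau_n^{-3/2}.$$
Now $\tau_{2k}\ge\tau_1+(2k-1)d$. The midpoint inequality for convex functions gives $\sum_{k\ge1}\tau_{2k}^{-3/2}\le1/(d\sqrt{\tau_1})$. Summing, and using $r_n\to0$ and $J-\tau\mathcal E\to0$, we conclude that
$$\mu\le\frac{J_1}{(1-\Lambda r_1/d)^2}.$$
This gives the column for $\mu/b$.

### C. Comparison with the kink mass

Here $M_*$ is the down-sector mass computed in [6]:
$$M(b)=\int_0^\beta F\,dq=(1-b^2)\ln\frac2{1-b}+\frac{(1+b)(3b-1)}2-b\sqrt{1-b^2}\,\arccos(-b).$$
By (6), it can also be written as
$$M=\beta^2\int_0^1\Big[\frac1s+\frac1{1-s}-\frac{\beta}{2-\beta s}\Big]^{-1}ds.$$
The integrand is positive, increasing and convex in $\beta$, so $M$ is convex. At $b=1/4$, $3/10$ and $1/3$, the ratio $M/b$ equals $1.287\ldots$, $1.178\ldots$ and $1.128\ldots$.

Thus the convex function $M(b)-bM(b_0)/b_0$ vanishes at $b_0$ and is negative at $1/3$. It is therefore nonnegative for $b\le b_0$, which gives the last column of Table I.

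The table shows that $\mu<M_*$ for $a\ge10/3$ and $2\mu<M_*$ for $a\ge4$. Parts (b) and (c) of Theorem 2 follow from parts (c) and (d) of Theorem 1. ∎

## IV. Two kinks scattering

We now prove Theorem 1(a), together with a bound on the energy at the moment of collision. The constants $C$ do not depend on $v$, $X_0$ or the frame.

In this section we may assume $|V''|\le L$. The functions $S$ and $\Phi$ are bounded independently of $v$, so we can modify $V$ far outside their ranges. The estimates below keep the modified solution inside the unmodified range on the regions used. These regions are $t\le0$ and the past cone of a fixed point in a boosted frame. On them, the two solutions coincide by finite speed of propagation.

### A. Deviation from free passage

Set $\eta=\varphi-S$ for $t\ge-X_0/v$, and $\eta=0$ earlier. After the initial time,
$$|\Box\eta|\le L|\eta|+|\mathcal R|,\qquad \mathcal R=V'(K(\xi_1))+V'(K(\xi_2))-V'(S).$$
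The function $\mathcal R$ vanishes if either $K(\xi_j)$ is replaced by $\varphi_{\rm in}$. Hence $|\mathcal R|\le C|K(\xi_1)-\varphi_{\rm in}|\,|K(\xi_2)-\varphi_{\rm in}|$. Let $m>0$ be a common exponential decay rate of the two tails of $K$. Then
$$|\mathcal R|\le Ce^{\alpha_1\xi_1+\alpha_2\xi_2}\qquad\text{for all }\alpha_1,\alpha_2\in[0,m].$$

Let $\mathcal Gf$ be one half of the integral of $f$ over the past cone, so that $\eta=\mathcal G\Box\eta$. Write the exponent as $\omega t-kx$, and suppose that $\omega>0$ and $\omega^2-k^2\ge2L$. Then $\mathcal Ge^{\omega t-kx}=e^{\omega t-kx}/(\omega^2-k^2)$.

On any past cone, $\eta$ has compact support. The supremum $N$ of $|\eta|e^{-\omega t+kx}$ over that cone is therefore finite, and $N\le(LN+C)/(\omega^2-k^2)$. Consequently
$$(\omega^2-k^2)|\eta|+|\Box\eta|\le Ce^{\omega t-kx}. \tag{9}$$

For large $\gamma$, apply (9) with $(\alpha_1,\alpha_2)=(m,m/2)$ and $(m/2,m)$. This gives
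$$\gamma^2|\eta|+|\Box\eta|\le Ce^{m\gamma(3vt-|x|)/2}.$$
The derivatives $(\partial_t\pm\partial_x)\eta$ are integrals of $\Box\eta$ along past light rays. So at $t=0$, both $\eta$ and its first derivatives are $O(e^{-m\gamma|x|/2})$. At the same time, $S-\varphi_{\rm out}$ and the first derivatives of $S$ are $O(\gamma e^{-m\gamma|x|})$. Thus $\mathcal H(0,x)\le C\gamma^2e^{-m\gamma|x|}$, and
$$\int_{-\infty}^{\infty}|x|\,\mathcal H(0,x)\,dx\le B, \tag{10}$$
with $B$ independent of $\gamma$.

### B. The ultrarelativistic limit

Take any sequence of collisions and rapidities with $Y-|y|\to\infty$. Use coordinates $(t,x)$ in the frame boosted by $y$. Then
$$\xi_1=\gamma_1(v_1t-x),\qquad \xi_2=\gamma_2(v_2t+x),$$
where $\gamma_j$ and $v_j$ correspond to the rapidities $Y\mp y$.

Put $\lambda=\sqrt{2L}$ and $\alpha_j=\lambda/[(v_1+v_2)\gamma_j]$. Far enough along the sequence, $\alpha_j\le m$, and (9) gives
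$$|\eta|+|\Box\eta|\le Ce^{\lambda t}. \tag{11}$$
Integration along light rays shows that the functions $\eta$ are locally uniformly Lipschitz.

Away from the lines $x=\pm t$, we have $V'(K(\xi_j))\to0$ and $S\to S_\infty$, locally uniformly. The limit $S_\infty$ equals $\Phi(0)$ inside $\mathcal C$ and takes vacuum values outside. By (3), the function $\eta_\infty=(\Phi(\tau)-\Phi(0))\mathbf 1_{\mathcal C}$ satisfies
$$\eta_\infty=-\mathcal G\,V'(S_\infty+\eta_\infty).$$
Its source is supported in $\mathcal C$, which lies entirely after the initial time.

Let $\Theta=\limsup|\eta-\eta_\infty|$. Subtract the two integral equations and apply the reverse Fatou lemma, with the dominating function from (11). We obtain
$$\Theta\le L\,\mathcal G\Theta,\qquad \Theta\le Ce^{\lambda t}.$$
Since $L\,\mathcal Ge^{\lambda t}=\frac12e^{\lambda t}$, iteration gives $\Theta=0$. By the Lipschitz bound, $\eta\to\eta_\infty$ locally uniformly.

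Hence $\varphi$ is locally uniformly bounded and converges to $\Phi(\tau)$ locally uniformly in the interior of $\mathcal C$. The point $(\tau,y)$ of the original frame is the point $(t,x)=(\tau,0)$ of the boosted frame. Since the sequence was arbitrary, Theorem 1(a) follows. ∎

## V. Collective analysis

The collective position used in [6,13] is an energy-weighted mean of $x$. We use the closely related moment (5), which is controlled by a stress function of Airy type.

### A. The stress function

Let $u=t-x$ and $w=t+x$, and regard $\varphi$ as a function of $(u,w)$. On $\mathcal C$ define
$$A=\frac12\int_0^u\!\!\int_0^wV(\varphi)\,dw'\,du'+\int_0^\infty\min(u,s)\,\varphi_u^2(s,0)\,ds+\int_0^\infty\min(w,s)\,\varphi_w^2(0,s)\,ds. \tag{12}$$
Each term is nonnegative and invariant under boosts.

The last two terms have sum at most $B$. To see this, work in the original frame, put $j=\varphi_t\varphi_x$, and integrate the conservation law
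$$\partial_t(x\mathcal H+tj)=\partial_x\big(xj+t\mathcal H-2tV\big)$$
over the triangle $0\le t\le x\le2X-t$. The outgoing flux through $x=t$ is $\int_0^{2X}w\varphi_w^2\,dw$. The outgoing flux through the other null side has density $(x-t)(\mathcal H-j)+2tV\ge0$. Letting $X\to\infty$ gives
$$\int_0^\infty s\,\varphi_w^2(0,s)\,ds\le\int_0^\infty x\,\mathcal H(0,x)\,dx.$$
The claim follows from reflection and (10).

The field equation gives $\partial_w(\varphi_u^2)=-\frac12\partial_uV$, and the same identity with $u$ and $w$ exchanged. Hence
$$A_{uu}=-\varphi_u^2,\qquad A_{ww}=-\varphi_w^2,\qquad A_{uw}=\tfrac12V.$$
In every inertial frame, therefore,
$$A\ge0,\qquad A_{xx}=-\mathcal H,\qquad A_{tt}=V-\tfrac12(\varphi_t^2+\varphi_x^2). \tag{13}$$

Put $Q(t)=A(t,0)/t$, where the arguments of $A$ are now $(t,x)$. Two integrations by parts give
$$\int_{-t}^t(t-|x|)\,\mathcal H\,dx=2A(t,0)-A(t,t)-A(t,-t)\le2tQ(t). \tag{14}$$
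By (12), $A_w\ge0$. Since $A$ is nonnegative and concave in $w$, we also have $wA_w\le A$. Integrating $\partial_xA_w=-\varphi_w^2-V/2$ over $[0,t]$, and arguing in the same way with $A_u$ on $[-t,0]$, we get
$$\int_{-t}^tV(\varphi)\,dx\le4Q(t). \tag{15}$$

### B. Control for all time

The next lemma says that $Q$ can increase only by a summable amount. Its role is that of the almost monotonicity estimates of Martel, Merle and Tsai [14], and the correction $h$ in its proof is the virial term of Morawetz [15]. No smallness of the field is assumed. Instead, a maximum principle selects a place where the field is close to a vacuum.

**Lemma.** Let $\bar Q>0$. There is $C_1$, depending only on $V$ and $\bar Q$, such that
$$\min\{Q(T),\bar Q\}\le Q(s)+C_1T^{-1/9}\qquad\text{for }T\ge C_1,\quad T/2\le s\le T.$$

*Proof.* Put $\kappa=\min\{Q(T),\bar Q\}$ and $\ell=T^{4/9}$. Let $\chi(x)=\ell^{-1}\chi_0(x/\ell)$, where $\chi_0$ is a smooth even probability density supported in $[-1,1]$. Fix a smooth bounded function $h\ge0$ that equals $\frac14(\varphi-\varphi_j)^2$ near each vacuum $\varphi_j$. On the triangle $|x|+\ell\le t\le T$, consider
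$$Z=\chi*\big(A+h(\varphi)\big)+\frac{x^2}{\ell^2}-\kappa t+\delta\,t(T-t).$$
The convolution is in $x$, and $\delta>0$ is chosen below.

Concavity and nonnegativity give $A(T,x)\ge\kappa(T-|x|)$. Thus, both on $t=T$ and in the layer $t\le|x|+5\ell$,
$$Z\ge\frac{x^2}{\ell^2}-\kappa|x|-5\kappa\ell\ge-\frac{\kappa^2\ell^2}4-5\kappa\ell. \tag{16}$$

Suppose that $Z$ attains its minimum at a point $(t_0,x_0)$ with $|x_0|+5\ell<t_0<T$. Its second difference in $x$ with step $3\ell$ is then nonnegative. By (13), at time $t_0$,
$$\int(3\ell-|x-x_0|)_+\,(\chi*\mathcal H)\,dx\le18+2\sup h.$$
On $I=[x_0-\ell,x_0+\ell]$ it follows that $\int_I\mathcal H\,dx\le C/\ell$.

Some point of $I$ therefore has $V\le C\ell^{-2}$. By (2), $W(\varphi)$ varies by at most $C/\ell$ on $I$. Near a vacuum, $|W(\varphi)-W(\varphi_j)|$ is comparable to $(\varphi-\varphi_j)^2$. So for large $T$ there is a single vacuum $\varphi_j$ with $|\varphi-\varphi_j|\le C\ell^{-1/2}$ on $I$.

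On $I$ at time $t_0$, equations (1) and (13) now give
$$\partial_t^2\big(A+h(\varphi)\big)=-\varphi_x^2+V-\tfrac12(\varphi-\varphi_j)V'+\partial_x^2h(\varphi)\le C\ell^{-1/2}V+\partial_x^2h(\varphi).$$
Convolve with $\chi$ and move the two $x$ derivatives onto $\chi$. Using $|\chi|\le C/\ell$, $|\chi''|\le C/\ell^3$ and $h\le CV$ on $I$, we obtain
$$Z_{tt}(t_0,x_0)\le C_2\ell^{-5/2}-2\delta.$$
The constant $C_2$ does not depend on $\delta$. Choosing $\delta=C_2\ell^{-5/2}$ makes $Z_{tt}$ negative, which is impossible at an interior minimum.

The final bound in (16) therefore holds on the whole triangle. Evaluate it at $(s,0)$, and use $\chi*A\le A$, which follows from concavity. This gives
$$\kappa s\le A(s,0)+C\big(\ell^2+T^2\ell^{-5/2}\big)=A(s,0)+2CT^{8/9}.$$
Division by $s\ge T/2$ proves the lemma. ∎

*Proof of Theorem 1(b).* Fix $T_0$ and let $Y-|y|\to\infty$. By Section IV B and bounded convergence, the first term of (12) at $(t,x)=(T_0,0)$ tends to
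$$\frac12\int_0^{T_0}\!\!\int_0^{T_0}V\big(\Phi(\sqrt{uw})\big)\,dw\,du=\int_0^{T_0}\tau\mathcal E\,d\tau.$$
The equality follows from $\frac d{d\tau}(\tau^2\mathcal E)=2\tau V(\Phi)$.

Take $\bar Q=\mu'$ in the lemma. Choose $T_0\ge C_1$ so large that
$$\frac1{T_0}\Big(B+\int_0^{T_0}\tau\mathcal E\,d\tau\Big)+\frac{C_1T_0^{-1/9}}{1-2^{-1/9}}<\mu'.$$
Then choose $Y_0$ so that, in all frames with $|y|\le Y-Y_0$,
$$Q(T_0)+\frac{C_1T_0^{-1/9}}{1-2^{-1/9}}<\mu'.$$
Apply the lemma successively on the intervals $[2^nT_0,2^{n+1}T_0]$, with $s=2^nT_0$. At each step its right side is below $\mu'$, so the minimum on its left side equals $Q(T)$. By induction,
$$Q(t)<\mu'\qquad\text{for all }t\ge T_0. \tag{17}$$
Together with (14), this proves (5). ∎

### C. Persistence of the new vacuum

Suppose that, in one of the frames allowed in Theorem 1(b),
$$\int_0^{ct}\mathcal H\,dx\le E_1<M_*\qquad\text{for all }t\ge T_0. \tag{18}$$
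Put $\epsilon=(M_*-E_1)/3$. Say that a vacuum $\varphi_j$ is *visited* at time $t$ if $|W(\varphi(t,x))-W(\varphi_j)|\le\epsilon$ for some $x\in[0,ct]$.

The minimum of $V(\varphi)$ on $[0,ct]$ is at most $E_1/(ct)$. So some vacuum is visited at every time after a fixed $T_1\ge T_0$. Enlarging $T_1$ and then $Y_0$, we ensure by Theorem 1(a) that $\varphi_*$ is visited at time $T_1$.

By (2) and (18), $\varphi_*$ and another vacuum cannot be visited simultaneously, because $E_1+2\epsilon<M_*$. The times at which $\varphi_*$ is visited, and the times at which another vacuum is visited, thus form two disjoint closed sets covering $[T_1,\infty)$. By connectedness, $\varphi_*$ is visited at all these times. Using (2) once more,
$$\varphi(t,x)\in\mathcal I:=\{\varphi:\ |W(\varphi)-W(\varphi_*)|\le E_1+\epsilon\}\qquad(t\ge T_1,\ 0\le x\le ct). \tag{19}$$
This interval is compact and contains no other vacuum.

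For Theorem 1(c), work in the original frame, where $\varphi$ is even. Then (5) gives (18) with $E_1=\mu'/(1-c)$. This is less than $M_*$ when $\mu'$ is close to $\mu$. By evenness, (19) holds for $|x|\le ct$.

For Theorem 1(d), choose $\mu'>\mu$ and a small $c>0$ with $E_1=2\mu'/(1-c)<M_*$. Then (5) gives (18) in every frame with $|y|\le Y-Y_0$. Applying (19) on the time axis of each frame shows that $\varphi\in\mathcal I$ on the whole region $\tau\ge T_1$, $|y|\le Y-Y_0$.

In both cases $(\varphi-\varphi_*)^2\le CV(\varphi)$ on $\mathcal I$. The integral bound in (4) therefore follows from (15) and (17). This completes the proofs of Theorems 1 and 2. ∎

## VI. Conclusion

The trapping equation is the true ultrarelativistic limit of a kink-antikink collision for every potential considered here. When $\mu<M_*$, it also determines the central vacuum for all time. This reduces a question about the infinite-time dynamics of a non-integrable field theory to an inequality for one ordinary differential equation.

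In the deformed $\tilde\varphi^{(6)}$ model, the ultrarelativistic threshold $a=1+\sqrt3$ is set by the position of the barrier relative to $2/a-1$, rather than by the difference of the kink masses. It separates the two examples $a=2$ and $a=4.1$ of [6]. The change of sector is permanent at all sufficiently high velocities for $a\ge10/3$. For $a\ge4$, the new walls stay outside a cone whose Lorentz factor is a fixed fraction of the incoming one.

Some questions remain open. We have not computed the velocity $v_0(a)$, and we do not prove that each outgoing wall resolves into one kink plus radiation. For $a<10/3$, our unconditional statement is Theorem 2(a), in which $v\to1$ is taken before $t\to\infty$. Permanence for $1+\sqrt3<a<10/3$ follows wherever $\mu<M_*$ holds, but we have not established that inequality in this range.

## References

[1] D. K. Campbell, J. F. Schonfeld and C. A. Wingate, Physica D **9**, 1 (1983).

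[2] P. Dorey, K. Mersh, T. Romańczukiewicz and Y. Shnir, Phys. Rev. Lett. **107**, 091602 (2011).

[3] D. K. Campbell, M. Peyrard and P. Sodano, Physica D **19**, 165 (1986).

[4] D. Bazeia, J. G. F. Campos and A. Mohammadi, arXiv:2303.12482.

[5] Y. Feng and Y. Jiang, arXiv:2607.07495.

[6] A. Moradi Marjaneh, A. Ghaani and K. Javidan, Phys. Rev. E **110**, 064205 (2024), arXiv:2309.12599.

[7] R. Easther, J. T. Giblin, L. Hui and E. A. Lim, Phys. Rev. D **80**, 123519 (2009).

[8] J. T. Giblin, L. Hui, E. A. Lim and I-S. Yang, arXiv:1005.3493.

[9] R. Jinno, T. Konstandin and M. Takimoto, arXiv:1906.02588.

[10] H. An and H. Jiang, arXiv:2607.16398.

[11] P. Ahlqvist, K. Eckerle and B. Greene, arXiv:1310.6069.

[12] A. Moutinho, Anal. PDE **18**, 2145 (2025).

[13] H. Weigel, J. Phys. Conf. Ser. **482**, 012045 (2014).

[14] Y. Martel, F. Merle and T.-P. Tsai, Commun. Math. Phys. **231**, 347 (2002).

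[15] C. S. Morawetz, Proc. R. Soc. Lond. A **306**, 291 (1968).
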